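\documentclass{llncs}

\usepackage{amssymb,amsmath}
\usepackage[comma,authoryear,square]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\caveat}{\ensuremath{\mathsf{coNP\subseteq NP/poly}}}
\newcommand{\PW}{\textsc{Possible Winner}}
\newcommand{\PDM}{\textsc{Dimensional Matching}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\title{A Short Proof of the Kernelization Lower Bounds for the Possible Winner Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \PW{} problem asks whether a profile of partial votes can be completed so that a given candidate wins. Dey, Misra, and Narahari proved that, unless \caveat, it has no polynomial kernel in the number of candidates for maximin, Copeland, Bucklin, ranked pairs, and a class of scoring rules containing Borda. Their proof consists of five reductions from \textsc{Set Cover}, and relies on a kernel lower bound for that problem and on two lemmas for realizing prescribed scores and margins.

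We prove the whole theorem with two explicit elections, each a small perturbation of a perfect tie. One handles Bucklin and a larger class of scoring rules. The other handles maximin, ranked pairs, and Copeland. The only results we quote are the cross-composition theorem and the NP-hardness of three-dimensional matching.
\end{abstract}

\keywords{Computational social choice, possible winner, kernelization, cross-composition}

\section{Introduction}

When a group decides by voting, its members often compare only some of the candidates. The outcome then depends on how the missing comparisons are filled in. The \PW{} problem \citep{KL05} asks whether they can be filled in so that a distinguished candidate wins. It is NP-complete for many scoring rules and for maximin, Copeland, Bucklin, and ranked pairs \citep{XC11}. For these rules it is fixed parameter tractable in the number of candidates \citep{BHN09}, and \citet{Nine14} listed the existence of a polynomial kernel among the challenges of the area. \citet{DMN16} showed that no such kernel exists unless \caveat; see also \citet{Dey17}. Theirs is the only proof we know, and our purpose is to give a simpler one.

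\subsection{Our Methodology}

A polynomial kernel would shrink any election, however many voters it has, to an equivalent one of size polynomial in the number of candidates. To exclude this, we reduce from perfect matching with tuples of unbounded length. The hardness of this problem takes one paragraph to prove. It suits scoring rules because an element has the same position in every tuple that contains it. All perfect matchings therefore have the same effect on the scores, and we can cancel this effect in advance without knowing a matching.

We never have to realize a table of target scores or margins. Each vote that matters is accompanied by the cyclic shifts, or by the reverse, of a reference vote. The election would be perfectly tied if all these votes equalled their references, so only the deviations need to be counted.

\subsection{Contributions}

We reprove all the lower bounds of \citet{DMN16}, which are Theorems 2--6 and Corollary 1 in the arXiv version. We keep their definitions, parameter, and complexity assumption. Their kernels for \textsc{Coalitional Manipulation} are a separate result, which we do not revisit. Two observations reduce the five constructions to two.
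\begin{itemize}
\item For a scoring rule, a single strict decrease far from both ends of the score vector is enough (Theorem~\ref{thm:scoring}). The earlier proof needs a long run of strict decreases. The weaker condition admits approval of the top half of the candidates, and this gives Bucklin with no new construction (Theorem~\ref{thm:bucklin}).
\item For the pairwise rules, it is enough to let one candidate move, and to keep all margins not involving that candidate at zero. Maximin and ranked pairs then elect the same candidates (Theorem~\ref{thm:maximin}), and Copeland needs one shift of the margins (Theorem~\ref{thm:copeland}).
\end{itemize}

Several ingredients are borrowed. Encoding each set by a partial vote goes back to \citet{XC11}. The counting step in Theorem~\ref{thm:scoring}, where a candidate must make $k$ full jumps and can afford nothing more, adapts the scoring rule argument of \citet{DMN16}. Balancing scores by cyclic shifts is standard \citep{BD10,BRR11}, and balancing margins by reversal is due to \citet{McG53}. Three-dimensional matching has been used for NP-hardness proofs of \PW{}, for instance by \citet{Ken19}. \citet{SC25} also make a candidate the unique maximin winner by having all its rivals defeated, in a nomination problem. Finally, the kernel lower bound for matching is known, in a sharper form, from \citet{DM12}. Our proof of Lemma~\ref{lem:compose} combines the instance identifiers of \citet{DLS09} with a cyclic consistency check in the spirit of the switch gadget of Dell and Marx.

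Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:hard} contains the entire proof.

\section{Preliminaries}\label{sec:prelim}

We write $[d]=\{1,\dots,d\}$, and $\ZZ_k$ for the integers modulo $k$. The number of candidates is $m$. A \emph{complete vote} is a linear order on the candidates, and a \emph{partial vote} is a partial order. An \emph{extension} of a profile replaces each vote by a linear order containing it. In a profile of complete votes, the \emph{margin} $D(x,y)$ is the number of votes with $x\succ y$ minus the number with $y\succ x$. We say that $x$ \emph{defeats} $y$ if $D(x,y)>0$. We consider the following rules.

\begin{itemize}
\item {\bf Scoring rules:} For each $m$ there is a vector $\alpha_1\ge\dots\ge\alpha_m$. A candidate receives $\alpha_i$ points from each vote that has it in position $i$, and the highest total wins. The rule is \emph{strict} if all the inequalities are strict, as for Borda. The vector of \emph{$\ell$-approval} has $\ell$ ones followed by zeros. As usual, the vectors are computable in time polynomial in $m$; we use this only to locate a strict decrease.
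\item {\bf Bucklin:} The score of $x$ is the least $\ell$ such that a strict majority of the votes have $x$ in the first $\ell$ positions. The lowest score wins.
\item {\bf Maximin:} The score of $x$ is $\min_{y\ne x}D(x,y)$. The highest score wins.
\item {\bf Copeland:} The score of $x$ is the number of candidates it defeats. The highest score wins.
\item {\bf Ranked pairs:} The ordered pairs of distinct candidates are processed by non-increasing margin. Each is \emph{locked} unless it closes a directed cycle with pairs locked earlier. The locked pairs form a linear order. A candidate is a winner if it is at the top of this order for some way of breaking the ties among the pairs.
\end{itemize}

An instance of \PW{} consists of a profile of partial votes and a candidate $c$. As in \citet{DMN16}, the question is whether $c$ is the \emph{unique} winner of some extension.

\paragraph*{Parameterized Complexity.} A \emph{polynomial kernel} is a polynomial time algorithm that maps each instance of a parameterized problem to an equivalent instance whose size and parameter are polynomial in the original parameter. We use the following general theorem, which builds on \citet{FS11}.

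\begin{theorem}[{\citealp{BJK14}}]\label{thm:cross}
Let $L$ be an NP-hard language and $\Pi$ a parameterized problem. Suppose that a polynomial time algorithm maps any list $x_1,\dots,x_t$ of instances of $L$ to one instance of $\Pi$ such that
\begin{enumerate}
\item the output is a \textsc{Yes} instance if and only if some $x_i$ is in $L$, and
\item its parameter is polynomial in $\max_i|x_i|+\log t$.
\end{enumerate}
Then $\Pi$ has no polynomial kernel unless \caveat.
\end{theorem}

Such an algorithm is called a \emph{cross-composition} of $L$ into $\Pi$.

\section{Hardness of Kernelization for the Possible Winner Problem}\label{sec:hard}

Let $\UU=[d]\times\ZZ_k$. We identify a tuple $(x_1,\dots,x_d)\in\ZZ_k^d$ with the list $(1,x_1),\dots,(d,x_d)$ of elements of $\UU$. Our reductions start from the following problem.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\PDM \hfill {\bf Parameter:} $kd$\\
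{\bf Input:} Integers $k\ge1$ and $d\ge3$ in unary, and a family $\FF\subseteq\ZZ_k^d$.\\
{\bf Question:} Is there a family $\HH\subseteq\FF$ of at most $k$ tuples that covers $\UU$?
\end{minipage}}
\end{center}

Since $|\UU|=kd$, such an $\HH$ has exactly $k$ tuples and covers each element exactly once. We call it a \emph{perfect matching}. The case $d=3$ is \textsc{3-Dimensional Matching}, which is NP-hard \citep{Karp72}.

\begin{lemma}\label{lem:compose}
\textsc{3-Dimensional Matching} cross-composes into \PDM.
\end{lemma}

\begin{proof}
Let $\FF_0,\dots,\FF_{t-1}$ be the given instances. By adding triples $(x,x,x)$ on new values $x$, we may assume that they have the same $k$. Let $h=\lceil\log_2t\rceil$, and write $i_1,\dots,i_h$ for the binary digits of an index $i$. We output
\[
\FF=\{(x,\,y,\,z,\;x+i_1,\dots,x+i_h)\;:\;0\le i<t,\ (x,y,z)\in\FF_i\}\subseteq\ZZ_k^{3+h},
\]
whose parameter is $k(3+h)$. A perfect matching of $\FF_i$ gives one of $\FF$, since each new coordinate is a translate of the first.

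Conversely, take a perfect matching of $\FF$. For $x\in\ZZ_k$, let $i(x)$ index an instance that produced the matching's tuple with first coordinate $x$. Suppose that some digit $i(x)_j$ is not constant in $x$. Going around $\ZZ_k$, we find an $x$ with $i(x)_j=1$ and $i(x+1)_j=0$. The tuples for $x$ and $x+1$ then both have the value $x+1$ in coordinate $3+j$, which is impossible. So $i(x)$ is a constant $i$, and the first three coordinates give a perfect matching of $\FF_i$.
\qed\end{proof}

For each voting rule, it now suffices to reduce \PDM{} to \PW{} in polynomial time, using $(kd)^{O(1)}$ candidates. Lemma~\ref{lem:compose} followed by such a reduction is a cross-composition into \PW, so Theorem~\ref{thm:cross} applies. From here on we fix an instance $(k,d,\FF)$.

\subsection{Scoring Rules}

A scoring rule has \emph{interior drops} if, given $s$, one can find in time $s^{O(1)}$ a number of candidates $m=s^{O(1)}$ and a position $\ell$ such that
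\[
s\le\ell\le m-s\qquad\text{and}\qquad\alpha_\ell>\alpha_{\ell+1}.
\]

\begin{theorem}\label{thm:scoring}
For every scoring rule with interior drops, \PW{} parameterized by the number of candidates has no polynomial kernel unless \caveat.
\end{theorem}

\begin{proof}
Take $m$ and $\ell$ for $s=kd+d$.

\paragraph*{Candidates.} We use $\UU$, a list $B=(b_1,\dots,b_d)$, the candidate $c$, and enough fillers to reach $m$ candidates. For disjoint lists $X$ and $Y$ of length $d$, let $[X|Y]$ be the complete vote with $X$ in positions $\ell-d+1,\dots,\ell$ and $Y$ in positions $\ell+1,\dots,\ell+d$. The other candidates fill the other positions in a fixed order.

\paragraph*{Partial Votes.} For each $S\in\FF$, let $\lambda_S=[S|B]\setminus(S\times B)$. Its extensions are obtained by interleaving the lists $S$ and $B$ within their $2d$ positions.

\paragraph*{Complete Votes.} The \emph{block} $(v,\eta)$ consists of a vote $v$ and the $m-1$ nontrivial cyclic shifts of a complete vote $\eta$. We add complete votes so that the profile consists of the following blocks.
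\begin{enumerate}
\item[(i)] For each $S\in\FF$, the block $(\lambda_S,[S|B])$.
\item[(ii)] For each of the $k$ constant tuples $Z=(x,\dots,x)\in\ZZ_k^d$, the block $([Z|B],[B|Z])$.
\item[(iii)] One block $(v,\eta)$ in which $\eta$ has $b_2$ in position $\ell$ and $c$ in position $\ell+1$, and $v$ is $\eta$ with these two exchanged.
\end{enumerate}

The $m$ cyclic shifts of $\eta$ put every candidate in every position once. So, in any extension, a block gives a candidate $\sum_i\alpha_i$ points plus a \emph{gain}, namely its score in $v$ minus its score in $\eta$. The winners are the candidates $x$ of largest total gain $g(x)$. Put
\[
\delta=\alpha_\ell-\alpha_{\ell+1}>0,\qquad
\Delta_p=\alpha_{\ell-d+p}-\alpha_{\ell+p}\ge\delta\quad(p\in[d]).
\]
Changing $[X|Y]$ into $[Y|X]$ transfers $\Delta_p$ points from the $p$th member of $X$ to the $p$th member of $Y$, for each $p$. Hence, over the blocks (ii), each $(p,x)\in\UU$ gains $\Delta_p$ and each $b_p$ loses $k\Delta_p$. Block (iii) transfers $\delta$ from $b_2$ to $c$. No other block affects $c$, so $g(c)=\delta$ in every extension.

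For the forward direction, let $\HH$ be a perfect matching. Extend $\lambda_S$ to $[B|S]$ if $S\in\HH$, and to $[S|B]$ otherwise. The gains from (i) cancel those from (ii) exactly. Thus $c$ alone has a positive total gain, and it is the unique winner.

For the reverse direction, take an extension with $g(x)<\delta$ for all $x\ne c$. Let $\HH$ consist of the tuples $S$ for which $\lambda_S$ is not extended to $[S|B]$. Each $u\in\UU$ gains at least $\delta$ from (ii), so it must move down in some $\lambda_S$. This requires $u\in S$ and $S\in\HH$. Hence $\HH$ covers $\UU$.

The $k$ elements $(1,x)$ lie in different tuples, and each is first in any tuple containing it. Such an element moves down only if $b_1$ passes the whole tuple. So there are $k$ tuples in $\HH$ in whose blocks $b_1$ gains $\Delta_1$. For every other tuple in $\HH$, it rises at least to position $\ell$ and gains at least $\delta$. Therefore
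\[
\delta>g(b_1)\ge-k\Delta_1+k\Delta_1+(|\HH|-k)\,\delta .
\]
It follows that $|\HH|\le k$, so $\HH$ is a perfect matching.
\qed\end{proof}

The two classes of scoring rules treated by \citet{DMN16} are special cases.

\begin{corollary}
The conclusion of Theorem~\ref{thm:scoring} holds for every strict scoring rule. It also holds whenever there is a polynomial $f$ such that, for every $n$, the vector of length $f(n)$ has an index $l$ with $\alpha_i>\alpha_{i+1}$ for all $l\le i\le l+n$.
\end{corollary}

\begin{proof}
In the first case take $m=2s$ and $\ell=s$. In the second take $n=2s$, $m=f(n)$, and $\ell=l+s$.
\qed\end{proof}

\subsection{Bucklin Voting Rule}

The same election works for the Bucklin rule.

\begin{theorem}\label{thm:bucklin}
For the Bucklin rule, \PW{} parameterized by the number of candidates has no polynomial kernel unless \caveat.
\end{theorem}

\begin{proof}
Build the election of Theorem~\ref{thm:scoring} for $\ell$-approval, with $\ell=kd+d$ and $m=2\ell$. Here $\delta=1$. If there are $N$ blocks, then a strict majority means more than $\ell N$ votes.

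Fix an extension and a candidate $x$. In each block, $x$ is in the first $\ell-1$ positions of at most $\ell-1$ shifts and at most one further vote. So its Bucklin score is at least $\ell$. It is in the first $\ell$ positions of exactly $\ell N+g(x)$ votes, so its Bucklin score equals $\ell$ if and only if $g(x)\ge1$. Since $g(c)=1$, the candidate $c$ is the unique Bucklin winner exactly when it is the unique $\ell$-approval winner. By the proof of Theorem~\ref{thm:scoring}, this happens in some extension if and only if $\FF$ has a perfect matching.
\qed\end{proof}

\subsection{Maximin and Ranked Pairs Voting Rules}

We now describe the second election.

\begin{theorem}\label{thm:maximin}
For the maximin rule and for the ranked pairs rule, \PW{} parameterized by the number of candidates has no polynomial kernel unless \caveat.
\end{theorem}

\begin{proof}
One construction serves both rules.

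\paragraph*{Candidates.} We use $\UU\uplus\{c,w\}$.

\paragraph*{Partial Votes.} For each $S\in\FF$, fix a complete vote $\eta_S$ and derive $\lambda_S$ from it:
\[
\eta_S:\ S\succ c\succ w\succ\UU\setminus S,\qquad
\lambda_S=\eta_S\setminus\big((S\cup\{c\})\times\{w\}\big).
\]
An extension of $\lambda_S$ moves $w$ up by any number of places, possibly zero.

\paragraph*{Complete Votes.} We add the reverse of each $\eta_S$, and $k+1$ McGarvey pairs for $(c,w)$. A \emph{McGarvey pair} for $(x,y)$ consists of the votes $x\succ y\succ R$ and $\overleftarrow{R}\succ x\succ y$, where $R$ lists the other candidates and $\overleftarrow{R}$ is its reverse. It adds $2$ to $D(x,y)$ and affects no other pair of candidates.

\medskip
Given an extension, let $\HH$ be the family of tuples $S$ for which $w$ passes $c$ in $\lambda_S$. For $u\in\UU$, let $n_u$ be the number of tuples $S\ni u$ for which $w$ passes $u$ in $\lambda_S$. Since $\eta_S$ cancels its reverse,
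\begin{equation}\label{eq:margins}
D(c,w)=2(k+1-|\HH|),\qquad D(w,u)=2n_u\quad(u\in\UU),
\end{equation}
and all margins not involving $w$ are zero. We record two facts.
\begin{enumerate}
\item[(A)] If $\FF$ has a perfect matching, then some extension has $|\HH|=k$ and $n_u=1$ for all $u$. Indeed, move $w$ to the top in the votes of the matching, and leave it in place in the others.
\item[(B)] If an extension has $|\HH|\le k$ and $n_u\ge1$ for all $u$, then $\HH$ is a perfect matching. Indeed, $w$ cannot pass a member of $S$ without passing $c$, so $\HH$ covers $\UU$.
\end{enumerate}

Every defeat involves $w$, so the defeats form no directed cycle, and some candidate is undefeated. We claim that both rules elect exactly the undefeated candidates. Under maximin, the undefeated candidates are those with nonnegative score. If there are several, they tie with one another and all have score zero. Under ranked pairs, all defeats are locked first, so no defeated candidate wins. An undefeated candidate $x$ wins if the pairs $(x,y)$ are processed first among those of margin zero: no locked pair enters $x$, so all of them are locked.

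Thus $c$ is the unique winner if and only if $w$ and all $u\in\UU$ are defeated. By~\eqref{eq:margins}, this means that $|\HH|\le k$ and $n_u\ge1$ for all $u$. Facts (A) and (B) complete the proof.
\qed\end{proof}

\subsection{Copeland Voting Rule}

For the last rule we shift the margins of the second election.

\begin{theorem}\label{thm:copeland}
For the Copeland rule, \PW{} parameterized by the number of candidates has no polynomial kernel unless \caveat.
\end{theorem}

\begin{proof}
To the election of Theorem~\ref{thm:maximin}, add one McGarvey pair for $(u,w)$ for each $u\in\UU$. The only change in~\eqref{eq:margins} is that now $D(w,u)=2(n_u-1)$. The candidate $c$ can defeat no one but $w$. So it is the unique winner if and only if it defeats $w$ and there is no other defeat. This means that $|\HH|\le k$ and $n_u=1$ for all $u$. Again (A) and (B) complete the proof.
\qed\end{proof}

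\section{Conclusion and Future Work}

The kernel lower bounds for \PW{} follow from one composition and two elections. The first election uses a single drop in the score vector. In the second, the defeats form a star, so the proof of Theorem~\ref{thm:maximin} applies to any rule that elects exactly the undefeated candidates in such profiles.

Our arguments for the pairwise rules use the requirement that $c$ win uniquely, and the one for Copeland uses the convention that a tie earns no points. Both are part of the setting of \citet{DMN16}. It would be interesting to find equally short proofs for co-winners and for other tie values, and to determine exactly which scoring rules admit a polynomial kernel.

\end{document}
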